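% Claude. Autonomous unpublished manuscript
\input amstex.tex
\input amsppt.sty

\define\la{\lambda}
\define\al{\alpha}
\define\be{\beta}
\define\ka{\kappa}
\define\Y{\Bbb Y}
\define\Z{\Bbb Z}
\define\GT{\Bbb{GT}}
\redefine\S{\text{\bf S}}
\define\M{\text{\bf M}}
\define\T{\text{\bf T}}
\define\Prob{\operatorname{Prob}}
\define\tht{\thetag}
\NoBlackBoxes

\topmatter

\title Detailed balance for the Schur dynamics \endtitle

\abstract We give a short proof of Borodin's theorem that sequential
update preserves the class of Schur processes, for both partitions
and signatures.

The proof is a detailed balance relation whose two sides consist of
the same factors. For partitions, the growth and decay theorems are
the two marginals of this relation. For signatures, the input is the
Cauchy-Binet formula and one determinant, differenced first along its
rows and then along its columns.
\endabstract

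\toc
\head {} Introduction\endhead
\head 1. Skew Schur functions and Toeplitz minors\endhead
\head 2. One-sided and two-sided Schur processes\endhead
\head 3. Markov chains on sequences of partitions\endhead
\head 4. Markov chains on sequences of signatures\endhead
\head 5. A general balance relation\endhead
\head 6. Application to partitions\endhead
\head 7. Application to signatures\endhead
\head {} References\endhead
\endtoc

\endtopmatter

\document

\head Introduction \endhead

The {\it Schur processes\/} of Okounkov and Reshetikhin \cite{OR} are
random sequences of partitions whose weights are products of skew
Schur functions. Borodin \cite{B} found Markov chains that turn one
Schur process into another by updating the partitions one at a time.
His main result has three parts. A growth chain adds a specialization
at the right end of the process \cite{B, Theorem 10}. A decay chain
removes a specialization at the left end \cite{B, Theorem 11}. A third
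chain acts on the {\it two-sided Schur processes\/}, in which
signatures take the place of partitions \cite{B, Theorem 13}.

We know of two methods for proving such statements. The one used in
\cite{B} comes from \cite{DF} and \cite{BF}; see also \cite{BC},
\cite{BG}. It normalizes the skew Schur functions to get stochastic
matrices, shows that these commute, and rewrites the process as a
trajectory of a Markov chain. For signatures, \cite{B} takes the
commutation relations from \cite{BF}. The second method uses local
moves. An extra step is inserted at one end of the process and is
commuted to the other end, and after each move the law is identified
with an intermediate process. See \cite{BBC, Sect\. 2.4},
\cite{BMP, Sect\. 2} and, recently, \cite{L, Sect\. 4}. Bijective local
moves, which give different chains, are used in \cite{B+}.

The purpose of this note is to obtain all three theorems from one
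cancellation. Draw the old and the new sequence as the two rails of a
ladder. The weight of the old sequence times the transition
probability is the product of all edge weights, divided by one
normalizing sum for each square. The same is true for the chain that
goes from the new rail to the old one, starting at the other end. The
two normalizing sums of a square are proportional, so the two chains
are in detailed balance. Moreover, the backward chain of growth is the
mirror image of decay.

In contrast with the first method, we need no stochastic links, no
description of the supports of specializations, and no formulas for
partition functions. We also never divide by Vandermonde-type
determinants, so equal parameters $a_j$, which occur in the
application to $U(\infty)$, need no limit transition. In contrast with
the second method, there are no intermediate processes and no
induction over their laws. Growth and decay are proved by the same
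equation. The summation identities for the squares are proved below,
so the only outside results we use are the textbook facts listed in
Section 1.

Several ingredients have precedents. For a single square, our balance
relation is an instance of the reversibility condition of \cite{BP}
and \cite{BMP, (2.13) and Remark 2.15}. Nordenstam and Young
\cite{NY, Sect\. 4} showed that a shuffle of half-hexagon tilings
preserves the uniform measure by comparing it with its time reversal.
Time reversal of a push-block dynamics is also used in
\cite{F, Sect\. 5}. Proposition 9 is classical \cite{M, Sect\. I.5}.
Proposition 11 is an unnormalized form of \cite{B, Proposition 19},
and our proof of it adapts the device of integrating a determinant
over interlacing configurations, as in \cite{W}, \cite{AOW}. Our
contribution is the reduction of the three theorems, including
well-definedness on the whole state space, to the one symmetric
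statement of Proposition 8.

\head 1. Skew Schur functions and Toeplitz minors \endhead

We use the following facts from \cite{M, Sects\. I.4, I.5, I.9}. The
coefficients in $s_\mu s_\nu=\sum_\la c^\la_{\mu\nu}s_\la$ are
nonnegative and vanish unless $\mu\subset\la$. The skew Schur
functions are $s_{\la/\mu}=\sum_\nu c^\la_{\mu\nu}s_\nu$. For two sets
of variables $z,w$ one has
$$
H(z;w):=\sum_{\la\in\Y}s_\la(z)s_\la(w)=\prod_{i,j}(1-z_iw_j)^{-1},
$$
where $\Y$ is the set of partitions, and
$$
H(z;w)\,s_\mu(z)=\sum_{\la}s_{\la/\mu}(w)s_\la(z),\qquad
s_\la(z,w)=\sum_\mu s_{\la/\mu}(w)s_\mu(z). \tag 1
$$
The first expansion restates the definition of $s_{\la/\mu}$, and the
second is \cite{M, I(5.9)}.

A {\it specialization\/} $\rho$ is a homomorphism $f\mapsto f(\rho)$
from the algebra of symmetric functions to $\Bbb C$. All our
specializations are {\it nonnegative\/}: $s_\la(\rho)\ge0$ for every
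$\la$, whence also $s_{\la/\mu}(\rho)\ge 0$. The union $(\rho,\pi)$ is
obtained by adding the values on the power sums. We write
$H(\rho;\pi)=\sum_\la s_\la(\rho)s_\la(\pi)\in[1,\infty]$.

Let $\GT_k$ be the set of {\it signatures\/}
$\la=(\la_1\ge\dots\ge\la_k)\in\Z^k$, with $\GT_0=\{\varnothing\}$.
Put $|\la|=\sum\la_i$ and $\hat\la_i=\la_i-i$. For $\la\in\GT_k$ and
$\mu\in\GT_{k-1}$, write $\mu\prec\la$ if
$\la_{i+1}\le\mu_i\le\la_i$ for all $i$, and for $a>0$ set
$$
s_{\la/\mu}(a)=a^{|\la|-|\mu|}\,\bold 1_{\mu\prec\la}.
$$

We call a Toeplitz matrix $M=[M_{i-j}]_{i,j\in\Z}$ {\it admissible\/}
if all its minors are nonnegative and $0<\sum_mM_m<\infty$. This class
contains the admissible matrices of \cite{B}, for which $\sum_mM_m=1$.
Set
$$
H(M;u)=\sum_{m\in\Z}M_mu^m,\qquad
s_{\la/\mu}(M)=\det\bigl[M_{\hat\la_i-\hat\mu_j}\bigr]_{i,j=1}^k,
\quad\la,\mu\in\GT_k.
$$
Empty determinants equal 1. We will use the Cauchy-Binet formula
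$$
\det\Bigl[\sum_{m\in\Z}f_i(m)g_j(m)\Bigr]_{i,j=1}^k
=\sum_{\nu\in\GT_k}\det\bigl[f_i(\hat\nu_j)\bigr]_{i,j=1}^k\,
\det\bigl[g_j(\hat\nu_i)\bigr]_{i,j=1}^k, \tag 2
$$
which holds when the series on the left converge absolutely.

\head 2. One-sided and two-sided Schur processes \endhead

Fix $N\ge1$ and specializations $\rho_0^+,\dots,\rho_{N-1}^+$,
$\rho_1^-,\dots,\rho_N^-$ with $H(\rho_i^+;\rho_j^-)<\infty$ for all
$i<j$. To a sequence of partitions
$(\la^{(1)},\mu^{(1)},\dots,\mu^{(N-1)},\la^{(N)})$ assign the weight
$$
\prod_{j=1}^N s_{\la^{(j)}/\mu^{(j-1)}}(\rho_{j-1}^+)\,
s_{\la^{(j)}/\mu^{(j)}}(\rho_j^-),\qquad
\mu^{(0)}=\mu^{(N)}=\varnothing. \tag 3
$$
The total weight is known to be $\prod_{i<j}H(\rho_i^+;\rho_j^-)$.
This also comes out of our argument, see Remark 10.

\example{Definition 1} Normalizing the weights \tht{3} gives the {\it
Schur process\/}
$$
\S(\rho_0^+,\dots,\rho_{N-1}^+;\rho_1^-,\dots,\rho_N^-).
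$$
\endexample

For the two-sided version, fix numbers $a_1,\dots,a_N>0$, integers
$c(1),\dots,c(N)\ge0$, and admissible matrices
$\M=\{M^{(k,l)}\mid 1\le k\le N,\ 1\le l\le c(k)\}$. Arrange these
parameters in one list
$$
(r_1,\dots,r_n)=\bigl(a_1,M^{(1,1)},\dots,M^{(1,c(1))},\ \dots,\
a_N,M^{(N,1)},\dots,M^{(N,c(N))}\bigr).
$$
Also fix a totally nonnegative matrix
$\Psi=[\Psi_{m,-j}]_{m\in\Z,\,1\le j\le N}$ with summable columns.
Consider sequences of signatures $(\la^{(1)},\dots,\la^{(n)})$ in
which the length of $\la^{(i)}$ is the number of $a$'s among
$r_1,\dots,r_i$. With $\la^{(0)}=\varnothing$, give such a sequence
the weight
$$
\prod_{i=1}^n s_{\la^{(i)}/\la^{(i-1)}}(r_i)\cdot
\det\bigl[\Psi_{\hat\la^{(n)}_i,-j}\bigr]_{i,j=1}^N. \tag 4
$$

\example{Definition 2} Whenever the total weight is positive and
finite, normalizing \tht{4} gives the {\it two-sided Schur process\/}
$\T(a_1,\dots,a_N;\M;\Psi)$.
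\endexample

This is \cite{B, Definition 4}, with the signatures $\la^{(k,l)}$
listed in lexicographic order. The analyticity conditions imposed
there make the columns of $\Psi$ summable and the total weight finite.
We need nothing else from them.

\head 3. Markov chains on sequences of partitions \endhead

Each chain below makes a series of random choices, with probabilities
proportional to given weights. We call it {\it well defined\/} if,
from every initial state, each normalizing sum that is met with
positive probability is positive and finite.

Take a Schur process as in Definition 1. Let $\Cal X$ be the set of
sequences for which all factors of \tht{3}, except possibly the last
factor $s_{\la^{(N)}}(\rho_N^-)$, are positive.

Let $\pi$ be a specialization with $H(\rho_j^+;\pi)<\infty$ for
$0\le j<N$. The {\it growth chain\/} $\frak P^\uparrow_\pi$ starts
from $(\la,\mu)\in\Cal X$, sets $\tilde\mu^{(0)}=\varnothing$, and
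draws $\tilde\la^{(1)},\tilde\mu^{(1)},\dots,\tilde\la^{(N)}$ in this
order, with
$$
\aligned
\Prob\{\tilde\la^{(j)}=\nu\}&\ \propto\
s_{\nu/\tilde\mu^{(j-1)}}(\rho_{j-1}^+)\,s_{\nu/\la^{(j)}}(\pi),\\
\Prob\{\tilde\mu^{(j)}=\nu\}&\ \propto\
s_{\tilde\la^{(j)}/\nu}(\rho_j^-)\,s_{\nu/\mu^{(j)}}(\pi).
\endaligned \tag 5
$$

\proclaim{Theorem 3 \rm(\cite{B, Theorem 10})} The chain
$\frak P^\uparrow_\pi$ is well defined, it gives a stochastic matrix
on $\Cal X\times\Cal X$, and
$$
\S(\rho_0^+,\dots,\rho_{N-1}^+;\rho_1^-,\dots,\rho_N^-)\,
\frak P^\uparrow_\pi
=\S(\rho_0^+,\dots,\rho_{N-1}^+;\rho_1^-,\dots,(\rho_N^-,\pi)).
$$
\endproclaim

Next, suppose that $\rho_0^+=({}^\flat\rho_0^+,\sigma)$ is a union of
two specializations. Define $\Cal Y$ in the same way as $\Cal X$, with
${}^\flat\rho_0^+$ in place of $\rho_0^+$. The {\it decay chain\/}
$\frak P^\downarrow_\sigma$ starts from $(\la,\mu)\in\Cal X$ and draws
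in the same order, with
$$
\aligned
\Prob\{\tilde\la^{(j)}=\nu\}&\ \propto\
s_{\nu/\tilde\mu^{(j-1)}}(\rho_{j-1}^+)\,s_{\la^{(j)}/\nu}(\sigma),\\
\Prob\{\tilde\mu^{(j)}=\nu\}&\ \propto\
s_{\tilde\la^{(j)}/\nu}(\rho_j^-)\,s_{\mu^{(j)}/\nu}(\sigma),
\endaligned \tag 6
$$
except that the first draw uses ${}^\flat\rho_0^+$ in place of
$\rho_0^+$.

\proclaim{Theorem 4 \rm(\cite{B, Theorem 11})} The chain
$\frak P^\downarrow_\sigma$ is well defined, it gives a stochastic
matrix on $\Cal X\times\Cal Y$, and
$$
\S(\rho_0^+,\dots,\rho_{N-1}^+;\rho_1^-,\dots,\rho_N^-)\,
\frak P^\downarrow_\sigma
=\S({}^\flat\rho_0^+,\rho_1^+,\dots,\rho_{N-1}^+;
\rho_1^-,\dots,\rho_N^-).
$$
\endproclaim

Both theorems are proved in Section 6.

\example{Remark 5} The January 2010 text of \cite{B} prints $\rho_0^+$
in the first draw of the decay chain. This is a misprint. The proof
there constructs the chain above, and the printed rule would leave
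$\Cal Y$ already for $N=1$ and nontrivial $\sigma=\rho_0^+$.
\endexample

\head 4. Markov chains on sequences of signatures \endhead

Take a two-sided Schur process as in Definition 2. Now let $\Cal X$ be
the set of sequences for which all factors
$s_{\la^{(i)}/\la^{(i-1)}}(r_i)$ of \tht{4} are positive.

Let $Q$ be an admissible matrix with $H(Q;a_j)<\infty$ for all $j$.
This holds if the $a_j$ lie in the analyticity annulus of $H(Q;u)$, as
is assumed in \cite{B}. The chain $\frak P_Q$ starts from a sequence
in $\Cal X$, sets $\tilde\la^{(0)}=\varnothing$, and draws
$\tilde\la^{(1)},\dots,\tilde\la^{(n)}$ in this order, with
$$
\Prob\{\tilde\la^{(i)}=\nu\}\ \propto\
s_{\nu/\tilde\la^{(i-1)}}(r_i)\,s_{\nu/\la^{(i)}}(Q).
$$
Here $\nu$ has the same length as $\la^{(i)}$.

\proclaim{Theorem 6 \rm(\cite{B, Theorem 13})} The chain $\frak P_Q$
is well defined, it gives a stochastic matrix on $\Cal X\times\Cal X$,
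and
$$
\T(a_1,\dots,a_N;\M;\Psi)\,\frak P_Q=\T(a_1,\dots,a_N;\M;Q\Psi).
$$
In particular, the process on the right exists.
\endproclaim

This theorem is proved in Section 7.

\example{Remark 7} The displayed formula for $\frak P_Q$ in the same
text of \cite{B} has the old signature where we have
$\tilde\la^{(i-1)}$. We follow the verbal description and the proof
given there, both of which use the new one.
\endexample

\head 5. A general balance relation \endhead

Let $S_0,\dots,S_{n+1}$ be countable sets, with $S_0$ and $S_{n+1}$
consisting of one point each. We place two sequences
$x,y\in S_0\times\dots\times S_{n+1}$ on the rails of a ladder:
$$
\CD
y_0 @>{A_0'}>> y_1 @>{A_1'}>> \cdots @>>> y_n @>{A_n'}>> y_{n+1}\\
@AA{B_0}A @AA{B_1}A @. @AA{B_n}A @AA{B_{n+1}}A\\
x_0 @>>{A_0}> x_1 @>>{A_1}> \cdots @>>> x_n @>>{A_n}> x_{n+1}
\endCD
$$
Each edge carries a nonnegative weight that is a function of its
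endpoints:
$$
A_k=A_k(x_k,x_{k+1}),\qquad A_k'=A_k'(y_k,y_{k+1}),\qquad
B_k=B_k(x_k,y_k),
$$
with $B_0=B_{n+1}=1$. The rails have weights $W(x)=A_0\cdots A_n$ and
$W'(y)=A_0'\cdots A_n'$.

In the $k$th square, fix the corners $y_k$ and $x_{k+1}$ and sum over
either of the other two:
$$
D_k=\sum_{u\in S_k}B_k(u,y_k)A_k(u,x_{k+1}),\qquad
D_k'=\sum_{v\in S_{k+1}}A_k'(y_k,v)B_{k+1}(x_{k+1},v). \tag 7
$$
Our one assumption is that there are constants $0<\theta_k<\infty$
such that, for all $y_k$ and $x_{k+1}$,
$$
D_k'=\theta_kD_k<\infty,\qquad k=0,\dots,n. \tag 8
$$

Given $x$, the {\it forward chain\/} $P$ draws $y_1,\dots,y_n$ in this
order, taking $y_{k+1}=v$ with probability proportional to the
corresponding term of $D_k'$. Given $y$, the {\it backward chain\/}
$P^*$ draws $x_n,\dots,x_1$ in this order, taking $x_k=u$ with
probability proportional to the corresponding term of $D_k$.

\proclaim{Proposition 8} Assume \tht{8}, and put
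$\theta=\theta_0\cdots\theta_n$.

{\rm(i)} $P$ is a well defined stochastic matrix from
$\{x\mid A_0\cdots A_{n-1}>0\}$ to $\{y\mid A_0'\cdots A_{n-1}'>0\}$.
Likewise, $P^*$ is one from $\{y\mid A_1'\cdots A_n'>0\}$ to
$\{x\mid A_1\cdots A_n>0\}$.

{\rm(ii)} For all $x$ and $y$,
$$
\theta\,W(x)P(x,y)=W'(y)P^*(y,x), \tag 9
$$
where a side is read as $0$ if its factor $W$ or $W'$ vanishes.

{\rm(iii)} We have $\sum W'=\theta\sum W$. If one of these sums is
positive and finite, then the probability measures $m\propto W$ and
$m'\propto W'$ satisfy $mP=m'$ and $m'P^*=m$.
\endproclaim

\demo{Proof} Rotating the ladder by $180^\circ$ interchanges $P$ and
$P^*$ and preserves \tht{8}, with the constants inverted. So it is
enough to check each claim for $P$.

(i) Keeping only the term $u=x_k$ of $D_k$ gives
$$
\infty>D_k'\ge\theta_kB_kA_k. \tag 10
$$
When $y_{k+1}$ is about to be drawn, $A_k>0$ by hypothesis. Also
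$B_k>0$, because either $k=0$ or $B_k$ was a factor in the previous
draw. Thus the draw is defined, and its outcome has $A_k'B_{k+1}>0$.

(ii) Let $L=W(x)W'(y)B_1\cdots B_n$ be the product of all edge
weights. If $L>0$, then all $D_k$ and $D_k'$ are positive, and
$P(x,y)=\prod_{k=0}^nA_k'B_{k+1}/D_k'$. Here the extra factor with
$k=n$ is 1, since $S_{n+1}$ is a point. Hence
$$
W(x)P(x,y)=\frac L{D_0'\cdots D_n'}\,,\qquad
W'(y)P^*(y,x)=\frac L{D_0\cdots D_n}\,,
$$
and \tht{8} gives \tht{9}. If $L=0$, both sides of \tht{9} vanish.
Indeed, $W(x)P(x,y)>0$ would make all edge weights other than $A_n'$
positive, and then $A_n'=D_n'>0$ by \tht{10}.

(iii) Summing \tht{9} over $x$ gives $\theta\,WP=W'$. Summing it over
$y$ gives $\theta\,W=W'P^*$. Summing over both gives
$\theta\sum W=\sum W'$. \qed
\enddemo

\head 6. Application to partitions \endhead

For partitions, \tht{8} comes down to two classical identities.

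\proclaim{Proposition 9} For $\al,\be\in\Y$ and specializations
$\rho,\pi$ we have
$$
\gather
\sum_{\nu}s_{\nu/\al}(\rho)s_{\nu/\be}(\pi)
=H(\rho;\pi)\sum_{\ka}s_{\al/\ka}(\pi)s_{\be/\ka}(\rho),\tag 11\\
\sum_\nu s_{\al/\nu}(\rho)s_{\nu/\be}(\pi)=s_{\al/\be}(\rho,\pi),
\tag 12
\endgather
$$
provided in \tht{11} that $H(\rho;\pi)<\infty$.
\endproclaim

\demo{Proof} First let $\rho$ and $\pi$ be sets of variables. By
\tht{1}, the two identities compare the coefficients of $s_\al(z)$ in
$$
\align
H(z,\rho\,;\pi)\,s_\be(z,\rho)
&=H(\rho;\pi)\,H(z;\pi)\,s_\be(z,\rho),\\
H(z;\rho)\,H(z;\pi)\,s_\be(z)&=H(z;\rho,\pi)\,s_\be(z).
\endalign
$$
These hold by the product formula for $H$. In each degree, \tht{11}
and \tht{12} have finitely many terms. We may therefore specialize
degree by degree and add the results, all terms being nonnegative.
\qed
\enddemo

\demo{Proof of Theorem 3} Take $n=2N-1$,
$S_0=S_{n+1}=\{\varnothing\}$, and $S_k=\Y$ otherwise. The lower rail
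is $x=(\varnothing,\la^{(1)},\mu^{(1)},\dots,\la^{(N)},\varnothing)$.
Its edges carry the factors of \tht{3}, and the rungs carry $\pi$:
$$
A_{2j}(\al,\be)=s_{\be/\al}(\rho_j^+),\qquad
A_{2j-1}(\al,\be)=s_{\al/\be}(\rho_j^-),\qquad
B_k(\al,\be)=s_{\be/\al}(\pi).
$$
Set $A_k'=A_k$ as functions for $k<n$, and
$A_n'(\al,\varnothing)=s_\al(\rho_N^-,\pi)$.

Write $\al=y_k$ and $\be=x_{k+1}$. Each $D_k$ is a finite sum, over
partitions contained in $\al$. For $k=2j$, condition \tht{8} is
\tht{11}, with $\theta_k=H(\rho_j^+;\pi)$. For $k=2j-1$, including
$k=n$, \tht{12} gives $D_k=D_k'=s_{\al/\be}(\rho_j^-,\pi)$.

The forward chain is \tht{5}, both of its state spaces in
Proposition 8(i) are $\Cal X$, and $m$, $m'$ are the two processes in
the theorem. The claim is $mP=m'$. \qed
\enddemo

\demo{Proof of Theorem 4} Take the same ladder, for the parameters
$$
(\rho_N^-,\dots,\rho_1^-;\ \rho_{N-1}^+,\dots,\rho_1^+,
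{}^\flat\rho_0^+)\qquad\text{and}\qquad\pi=\sigma.
$$
This is allowed, because $s_\la(\sigma)\le s_\la(\rho_0^+)$ by
\tht{1}, and so $H(\rho_j^-;\sigma)\le H(\rho_0^+;\rho_j^-)<\infty$.

Now read both rails from right to left. By \tht{3}, $m'$ becomes the
initial process of the theorem and $m$ becomes the final one. The
state spaces of $P^*$ become $\Cal X$ and $\Cal Y$. The chain $P^*$
replaces a partition $\tau$ by $\nu$ with weight
$s_{\tau/\nu}(\sigma)$ times the factor of $W$ that joins $\nu$ to the
partition drawn just before. This is \tht{6}, and the claim is
$m'P^*=m$. \qed
\enddemo

\example{Remark 10} The relation $\sum W'=\theta\sum W$ does not
presuppose that the sums are finite. It says that adding $\pi$ to
$\rho_N^-$ multiplies the total weight by $\prod_jH(\rho_j^+;\pi)$. A
trivial $\rho_N^-$ (one that vanishes in positive degrees) forces
$\la^{(N)}=\mu^{(N-1)}=\varnothing$, which lowers $N$ by one. This
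proves the formula for the total weight quoted in Section 2.
\endexample

\head 7. Application to signatures \endhead

Here the analogs of \tht{11} are as follows.

\proclaim{Proposition 11} Let $M$ and $Q$ be admissible. For
$\al,\be\in\GT_k$,
$$
\sum_{\nu\in\GT_k}s_{\nu/\al}(M)s_{\nu/\be}(Q)
=\sum_{\ka\in\GT_k}s_{\al/\ka}(Q)s_{\be/\ka}(M)<\infty. \tag 13
$$
For $\al\in\GT_{k-1}$, $\be\in\GT_k$, and $a>0$ with $H(Q;a)<\infty$,
$$
\sum_{\nu\in\GT_k}s_{\nu/\al}(a)s_{\nu/\be}(Q)
=H(Q;a)\sum_{\ka\in\GT_{k-1}}s_{\al/\ka}(Q)s_{\be/\ka}(a)<\infty.
\tag 14
$$
\endproclaim

\demo{Proof} By \tht{2}, the two sums in \tht{13} are
$s_{\al/\be}(M^tQ)$ and $s_{\al/\be}(QM^t)$. They agree because
summable Toeplitz matrices commute.

For \tht{14}, put $q_m=a^mQ_m$ and $h=\sum_mq_m=H(Q;a)$. After
division by $a^{|\be|-|\al|}$, the claim reads
$$
\sum_{\nu\succ\al}\det\bigl[q_{\hat\nu_i-\hat\be_j}\bigr]_{i,j=1}^k
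=h\sum_{\ka\prec\be}
\det\bigl[q_{\hat\al_i-\hat\ka_j}\bigr]_{i,j=1}^{k-1}. \tag 15
$$
Set $\hat\al_0=+\infty$, $\hat\al_k=-\infty$, and
$$
G_{ij}=\sum_{m\ge\hat\al_i-\hat\be_j}q_m,\qquad\text{so that}\quad
G_{0j}=0,\quad G_{kj}=h.
$$
We show that both sides of \tht{15} equal $\det[G_{ij}]_{i,j=1}^k$.

On the left, the $\hat\nu_i$ run independently over the intervals
$\hat\al_i\le\hat\nu_i<\hat\al_{i-1}$. Since $q$ is summable, we may
sum inside each row, which gives
$$
\det[G_{ij}-G_{i-1,j}]_{i,j=1}^k=\det[G_{ij}]_{i,j=1}^k.
$$
On the right, the $\hat\ka_j$ run independently over the intervals
$\hat\be_{j+1}<\hat\ka_j\le\hat\be_j$. Summing inside each column
gives
$$
h\det[G_{ij}-G_{i,j+1}]_{i,j=1}^{k-1}=\det[G_{ij}]_{i,j=1}^k.
$$
For the last equality, subtract column $j+1$ of $[G_{ij}]$ from column
$j$ for $j=1,\dots,k-1$; the last row becomes $(0,\dots,0,h)$. \qed
\enddemo

\demo{Proof of Theorem 6} For $0\le k\le n$, let $S_k$ be the set of
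signatures of the length prescribed for $\la^{(k)}$, and put
$B_k(\al,\be)=s_{\be/\al}(Q)$. Let $S_{n+1}=\{*\}$, and set
$$
\gather
A_k(\al,\be)=A_k'(\al,\be)=s_{\be/\al}(r_{k+1}),\qquad 0\le k<n,\\
A_n(\al,*)=\det\bigl[\Psi_{\hat\al_i,-j}\bigr]_{i,j=1}^N,\qquad
A_n'(\al,*)=\det\bigl[(Q\Psi)_{\hat\al_i,-j}\bigr]_{i,j=1}^N.
\endgather
$$
The matrix $Q\Psi$ has summable columns, and it is totally nonnegative
by \tht{2}.

For $k<n$, condition \tht{8} is \tht{13} if $r_{k+1}$ is a matrix and
\tht{14} if it is a number. For $k=n$ it is \tht{2} for the product
$Q\Psi$, with $\theta_n=1$. The forward chain is $\frak P_Q$, both of
its state spaces are $\Cal X$, and $W$, $W'$ are the weights \tht{4}
for $\Psi$ and $Q\Psi$. Proposition 8 gives all the claims. \qed
\enddemo

\Refs
\widestnumber\key{AOW}

\ref\key AOW \by T. Assiotis, N. O'Connell, J. Warren
\paper Interlacing diffusions \jour arXiv:1607.07182 \endref

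\ref\key BBC \by G. Barraquand, A. Borodin, I. Corwin
\paper Half-space Macdonald processes \jour arXiv:1802.08210 \endref

\ref\key B+ \by D. Betea, C. Boutillier, J. Bouttier, G. Chapuy,
S. Corteel, M. Vuleti\'c
\paper Perfect sampling algorithms for Schur processes
\jour arXiv:1407.3764 \endref

\ref\key B \by A. Borodin \paper Schur dynamics of the Schur processes
\jour Adv. Math. \vol 228 \yr 2011 \pages 2268--2291
\finalinfo Numbering follows arXiv:1001.3442 (January 2010) \endref

\ref\key BC \by A. Borodin, I. Corwin \paper Macdonald processes
\jour Probab. Theory Related Fields \vol 158 \yr 2014 \pages 225--400
\endref

\ref\key BF \by A. Borodin, P. L. Ferrari
\paper Anisotropic growth of random surfaces in $2+1$ dimensions
\jour Comm. Math. Phys. \vol 325 \yr 2014 \pages 603--684 \endref

\ref\key BG \by A. Borodin, V. Gorin
\paper Lectures on integrable probability \jour arXiv:1212.3351
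\endref

\ref\key BMP \by A. Bufetov, M. Mucciconi, L. Petrov
\paper Yang-Baxter random fields and stochastic vertex models
\jour arXiv:1905.06815 \endref

\ref\key BP \by A. Bufetov, L. Petrov
\paper Yang-Baxter field for spin Hall-Littlewood symmetric functions
\jour arXiv:1712.04584 \endref

\ref\key DF \by P. Diaconis, J. A. Fill
\paper Strong stationary times via a new form of duality
\jour Ann. Probab. \vol 18 \yr 1990 \pages 1483--1522 \endref

\ref\key F \by W. FitzGerald
\paper The invariant measure of PushASEP with a wall and point-to-line
last passage percolation \jour arXiv:2010.09011 \endref

\ref\key L \by Z. Li
\paper A randomized approximation algorithm for doubly free-boundary
Macdonald processes \jour arXiv:2610.18698 \endref

\ref\key M \by I. G. Macdonald
\book Symmetric functions and Hall polynomials \bookinfo 2nd ed.
\publ Oxford University Press \yr 1995 \endref

\ref\key NY \by E. Nordenstam, B. Young
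\paper Domino shuffling on Novak half-hexagons and Aztec half-diamonds
\jour arXiv:1103.5054 \endref

\ref\key OR \by A. Okounkov, N. Reshetikhin
\paper Correlation function of Schur process with application to local
geometry of a random 3-dimensional Young diagram
\jour J. Amer. Math. Soc. \vol 16 \yr 2003 \pages 581--603 \endref

\ref\key W \by J. Warren
\paper Dyson's Brownian motions, intertwining and interlacing
\jour Electron. J. Probab. \vol 12 \yr 2007 \pages 573--590 \endref

\endRefs

\enddocument
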